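\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\vk}{\varkappa}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\ls}{span}
\DeclareMathOperator{\id}{id}

\title{Embedding Interacting Fock Spaces by Padding}
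\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gerhold and Skeide proved that every interacting Fock space embeds into the completed full Fock space over a suitably chosen one-particle space $H$, and that its creators thereby take the form $\vk\ell^*(x)$, with $\ell^*(x)$ the usual creators. Their proof compares Hilbert space dimensions by transfinite Gram--Schmidt orthogonalization.

We replace this comparison with a formula. Put the whole interacting Fock space inside $H$, and pad each $n$-particle vector with $n-1$ copies of a fixed unit vector. This proves the theorem without completions, orthogonalization, or the axiom of choice. A short count of Hamel dimensions shows that the creators can, in addition, be parametrized injectively. The conclusion is stronger than the original one: The embedding is adjointable and goes into the algebraic full Fock space, and $\vk$ is an everywhere defined operator on that space.
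\end{abstract}

\section{Introduction}\label{intro}

We begin with the definitions. Interacting Fock spaces were formalized by Accardi, Lu, and Volovich \cite{ALV97} and recast by Accardi and Skeide \cite{AcSk08}. We use the version of Gerhold and Skeide \cite[Definitions 3.1 and 3.2]{GeSk20}.

\begin{defi}\label{IFSdefi}
An (\hl{abstract}) \hl{interacting Fock space} consists of an orthogonal direct sum $\cI=\bigoplus_{n\in\N_0}H_n$ of pre-Hilbert spaces, with $H_0=\Om\C$ for a unit vector $\Om$, and a vector space $A^*$ of linear operators on $\cI$, the \hl{creators}, such that
\begin{equation}\tag{$*$}\label{cyc}
\ls A^*H_n~=~H_{n+1}\qquad(n\in\N_0).
\end{equation}
A \hl{basing} of $\cI$ on a pre-Hilbert space $H$ is a linear surjection $a^*\colon H\to A^*$.
\end{defi}

The model case is the \hl{full Fock space} $\cF(H):=\Om\C\oplus\bigoplus_{n\in\N}H^{\otimes n}$ with the creators $\ell^*(x)X:=x\otimes X$, where $x\otimes\Om:=x$.

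\begin{defi}\label{embdefi}
An \hl{embedding} of $\cI$ over $H$ is a linear isometry $\xi\colon\cI\to\ol{\cF(H)}$ with $\xi\Om=\Om$ and $\xi H_n\subset\ol{H^{\otimes n}}$ for all $n$. It is \hl{algebraic} if $\xi\cI\subset\cF(H)$, and \hl{adjointable} if it is algebraic and has an adjoint $\xi^*\colon\cF(H)\to\cI$. We call $\cI$ \hl{embeddable} if there is a pre-Hilbert space $H$ that admits both a basing and an embedding.
\end{defi}

No relation between $a^*$ and $\xi$ is required. The link is made afterwards: For every basing and every embedding over the same $H$ there is an operator $\vk$ with
\begin{equation}\tag{$**$}\label{sq}
\xi a^*(x)\xi^*~=~\vk\ell^*(x)\qquad(x\in H).
\end{equation}
It does matter, though, that $H$ may be chosen.

\begin{ex}[{\cite[Example 2.9]{GeSk20}}]
Let $H=\ell^2$, and let $H_1$ be the same vector space with the inner product for which some Hamel basis is orthonormal. Then $\cI=\Om\C\oplus H_1$ is based on $H$ by $a^*(x)\Om:=x$ and $a^*(x)H_1:=\{0\}$. There is no embedding over $H$, because $H_1$ contains an uncountable orthonormal set.
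\end{ex}

\begin{center}$\bullet\bullet\bullet$\end{center}

The main result of \cite{GeSk20} is that every interacting Fock space is embeddable \cite[Theorem 3.4]{GeSk20}, even with an injective basing \cite[Section 8.D]{GeSk20}, and therefore has creators of the form \eqref{sq} \cite[Theorems 4.3 and 4.8]{GeSk20}. Before that, embeddability was known under additional hypotheses. For instance, an algebraic embedding exists if $H$ has a countable Hamel basis \cite[Theorem 5.3]{AcSk08}.

The proof in \cite{GeSk20} declares a Hamel basis of $A^*$ orthonormal and compares the Hilbert dimensions of $\ol{H_n}$ and $\ol{H^{\otimes n}}$. The work lies in \cite[Lemma 3.3]{GeSk20}, which bounds the dimension of a Hilbert space by the cardinality of any total subset and is proved by transfinite induction. That lemma also follows from the textbook count of nonzero Fourier coefficients which shows that Hilbert dimension is well defined \cite[Proposition I.4.14]{Con90}. This variant is the shortest earlier route we know. It still needs a Hamel basis, completions, orthonormal bases of the completions, and cardinal arithmetic, and it does not exhibit $\xi$.

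In Section \ref{padSEC}, we prove embeddability with none of these (Theorem \ref{embthm}). Once $H$ contains $\cI$, the map
\[
H_n\ni y~\longmapsto~e\otimes\ldots\otimes e\otimes y\in H^{\otimes n}
\]
is an embedding for any unit vector $e\in H$. To make the basing injective as well (Theorem \ref{injthm}), we need only linear algebra and the fact that there are as many finite words over an infinite alphabet as there are letters.

Tensoring with a fixed unit vector is an old device, familiar from von Neumann's infinite tensor products \cite{vNe39}. The closest precedent in our context is the discussion after \cite[Definition 3.2]{GeSk20}, where the example above is repaired by taking $H=H_1$. We have not seen the step from there to $H\supset\cI$ elsewhere.

In Section \ref{sqSEC}, we derive \eqref{sq} and the parametrization of interacting Fock spaces by the operators $\vk$. The argument is that of \cite[Section 4]{GeSk20}, going back to \cite[Theorem 5.5]{AcSk08}, and we include it to make the account complete. What is new there is that $\vk$ can be taken to act on $\cF(H)$ itself. In Section \ref{compSEC}, on which nothing else depends, we compare our choice of $H$ with the one in \cite{GeSk20}.

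\medskip\noindent
\textbf{Notation.} Direct sums and tensor products are algebraic, and a bar denotes completion. Inner products are linear in the second argument. By $\dim$ we always mean Hamel dimension, and $\cL(\cD)$ is the algebra of all linear operators on a vector space $\cD$. Creators are not assumed to be bounded or adjointable.

\section{Padding: Existence of embeddings}\label{padSEC}

Throughout, $\cI$ is an interacting Fock space with creators $A^*$.

\begin{lem}\label{padlem}
Let $K$ be any pre-Hilbert space, and let $H:=\cI\oplus K$. Denote by $e\in H$ the copy of the vacuum of $\cI$. Then
\[
\xi\Om~:=~\Om,\qquad\qquad\xi y~:=~e^{\otimes(n-1)}\otimes y\qquad(y\in H_n,~n\ge1)
\]
defines an adjointable embedding $\xi\colon\cI\to\cF(H)$.
\end{lem}

\begin{proof}
Since $\|e\|=1$, the map $\xi$ sends $H_n$ isometrically into $H^{\otimes n}$, and on both sides different degrees are orthogonal. If $p_n$ is the projection of $H$ onto its direct summand $H_n$, then the adjoint is given by $\xi^*\Om=\Om$ and
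\[
\xi^*(x_n\otimes\ldots\otimes x_1)~=~\AB{e,x_n}\ldots\AB{e,x_2}\,p_nx_1.\qedhere
\]
\end{proof}

\begin{thm}\label{embthm}
Every interacting Fock space is embeddable, and the embedding can be chosen adjointable.
\end{thm}

\begin{proof}
Let $K$ be the space of finitely supported functions $f\colon A^*\to\C$ with the $\ell^2$ inner product. Then $a^*(y\oplus f):=\sum_{c\in A^*}f(c)\,c$ is a basing on $H:=\cI\oplus K$, and Lemma \ref{padlem} provides the embedding.
\end{proof}

This proves \cite[Theorem 3.4]{GeSk20}. The basing just constructed has a large kernel. We now show that no enlargement is needed, because an infinite-dimensional parameter space already has room for a copy of $\cI$.

\begin{thm}\label{injthm}
Let $V$ be a vector space and $a^*\colon V\to A^*$ a linear surjection. Then there is an inner product on $V$ for which $\cI$ has an adjointable embedding into $\cF(V)$. In particular, taking $V=A^*$, the basing in Theorem \ref{embthm} can be chosen injective.
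\end{thm}

\begin{proof}
Choose a Hamel basis $S$ of $V$, and let $K$ be $V$ with $S$ declared orthonormal. By \eqref{cyc}, the vectors $a^*(s_n)\ldots a^*(s_1)\Om$ with $s_i\in S$ span $H_n$.

If $S$ is finite, then $\dim H_n\le(\#S)^n=\dim K^{\otimes n}<\infty$. So there are isometries $H_n\to K^{\otimes n}$ $(n\ge1)$, necessarily adjointable, and the inner product of $K$ will do.

If $S$ is infinite, then $\#(S\times S)=\#S$ \cite[Theorem 3.5]{Jec03}, so there are only $\#S$ finite words over $S$, and $\dim\cI\le\#S$. Hence $\dim(\cI\oplus K)=\#S=\dim V$. Pull back the inner product of $\cI\oplus K$ along any linear bijection $V\to\cI\oplus K$, and apply Lemma \ref{padlem}.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{embthm} we may also start from a given basing $b^*\colon K\to A^*$ and put $a^*(y\oplus k):=b^*(k)$. Thus every basing acquires an adjointable embedding, with the inner product of $K$ unchanged, once we add a summand on which the basing vanishes.
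\end{rem}

\section{Squeezings: The embedded creators}\label{sqSEC}

Fix a pre-Hilbert space $H$ and a subspace $\cJ=\bigoplus_{n\in\N_0}J_n$ of $\ol{\cF(H)}$ with $J_0=\Om\C$ and $J_n\subset\ol{H^{\otimes n}}$. Fix also a subspace $\cN\subset\ol{\cF(H)}$ orthogonal to $\cJ$, and put $\cD:=\cJ\oplus\cN$. Two cases are of interest:
\begin{enumerate}
\item[(a)] $\cN$ is the orthogonal complement of $\cJ$ in $\ol{\cF(H)}$. This is the setting of \cite{GeSk20}.
\item[(b)] $\cJ=\xi\cI$ for an adjointable embedding $\xi$, and $\cN=\ker\xi^*\subset\cF(H)$. Then both $\cD$ and $(H\otimes\cD)\oplus\Om\C$ are equal to $\cF(H)$.
\end{enumerate}

\begin{defi}
A \hl{squeezing} is a linear map $\vk\colon(H\otimes\cD)\oplus\Om\C\to\cD$ such that
\[
\vk\Om=\Om,\qquad\vk(H\otimes\cN)=\{0\},\qquad\vk(H\otimes J_n)=J_{n+1}\quad(n\in\N_0).
\]
\end{defi}

In case (a), this is \cite[Definition 4.4]{GeSk20} written out degree by degree. If $\cJ=\xi\cI$ for an embedding $\xi$, we define $\xi^*\colon\cD\to\cI$ by $\xi^*(\xi y+Z):=y$ for $y\in\cI$ and $Z\in\cN$. Then
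\begin{equation}\label{adj}
\xi^*\xi~=~\id_\cI,\qquad\qquad\AB{\xi y,X}~=~\AB{y,\xi^*X}\qquad(y\in\cI,~X\in\cD),
\end{equation}
so in case (b) this is the adjoint we already have.

\begin{thm}\label{sqthm}
Let $a^*$ be a basing of $\cI$ on $H$, and let $\xi$ be an embedding with $\xi\cI=\cJ$.
\begin{enumerate}
\item There is exactly one linear map $\vk\colon(H\otimes\cD)\oplus\Om\C\to\cD$ that fixes $\Om$ and satisfies \eqref{sq} on $\cD$. It is a squeezing.
\item The maps $\lambda_n\colon x_n\otimes\ldots\otimes x_1\mapsto\xi a^*(x_n)\ldots a^*(x_1)\Om$ are determined by $\lambda_0=\id_{\Om\C}$ and $\lambda_{n+1}=\vk(\id_H\otimes\lambda_n)$.
\item The map $b\mapsto\xi b\xi^*$ is an injective homomorphism $\cL(\cI)\to\cL(\cD)$. It preserves the vacuum expectation $\AB{\Om,b\Om}$, and it preserves adjoints whenever they exist.
\end{enumerate}
Conversely, every squeezing $\vk$ turns $\cJ$ into an interacting Fock space based on $H$ by $a^*(x):=\vk\ell^*(x)|_\cJ$, and Part 1, applied to the inclusion of $\cJ$, returns $\vk$.
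\end{thm}

\begin{proof}
Equation \eqref{sq} says that $\vk(x\otimes X)=\xi a^*(x)\xi^*X$ for $x\in H$ and $X\in\cD$. The right-hand side is bilinear in $(x,X)$, so $\vk$ exists and is unique. It vanishes on $H\otimes\cN$, and
\[
\vk(x\otimes\xi y)~=~\xi a^*(x)y\qquad(y\in\cI).
\]
Together with \eqref{cyc}, this gives $\vk(H\otimes J_n)=J_{n+1}$. For $y=a^*(x_n)\ldots a^*(x_1)\Om$, it gives Part 2. Part 3 follows from \eqref{adj} and $\xi\Om=\Om$.

For the converse, $\vk(H\otimes J_n)=J_{n+1}$ is precisely \eqref{cyc}. The two sides of \eqref{sq} agree on $\cJ$ by definition, and both vanish on $\cN$.
\end{proof}

An interacting Fock space that arises from a squeezing in this way is a \hl{$\vk$-interacting Fock space}. Two interacting Fock spaces are \hl{isomorphic} if a unitary that preserves degrees and vacuum carries the creators of one onto those of the other.

\begin{cor}\label{maincor}
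Every interacting Fock space is isomorphic to an injectively based $\vk$-interacting Fock space. This holds in setting \textup{(a)}, and also in setting \textup{(b)}, where $\vk\in\cL(\cF(H))$.
\end{cor}

\begin{proof}
Take $H$, $a^*$, and $\xi$ from Theorem \ref{injthm}, and $\vk$ from Theorem \ref{sqthm}. By \eqref{sq}, the unitary $\xi\colon\cI\to\xi\cI$ carries $a^*(x)$ to $\vk\ell^*(x)|_{\xi\cI}$.
\end{proof}

For the embedding of Lemma \ref{padlem}, the squeezing is as explicit as $\xi$. We have $\vk x=a^*(x)\Om\in H_1\subset H$ and
\[
\vk(x\otimes x_n\otimes\ldots\otimes x_1)~=~\AB{e,x_n}\ldots\AB{e,x_2}~e^{\otimes n}\otimes a^*(x)p_nx_1\qquad(n\ge1).
\]

\section{Comparison: Orthonormal Hamel bases}\label{compSEC}

The space $H$ in \cite{GeSk20} has an orthonormal Hamel basis. With such an $H$, the completion in Definition \ref{embdefi} cannot be avoided in general. So the stronger conclusion of Theorem \ref{injthm} does require a different inner product.

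\begin{ex}
Let $\cI=\Om\C\oplus\ell^2$, with all operators that send $\Om$ into $\ell^2$ and annihilate $\ell^2$ as creators. Suppose that $H$ has an orthonormal Hamel basis $S$ and that $\xi$ is an algebraic embedding over $H$. The images of the standard unit vectors of $\ell^2$ lie in the span of a countable subset $S_0\subset S$. By continuity, every $s\in S\setminus S_0$ is orthogonal to $\xi\ell^2$, so $\xi\ell^2\subset\ls S_0$. This is impossible, since $\dim\ell^2$ is uncountable.
\end{ex}

On the other hand, the proof in \cite{GeSk20} shows that a space with an orthonormal Hamel basis always admits an embedding into the completion. We record this by-product, too. The proof is the Gram--Schmidt argument of Gerhold and Skeide, shortened by using a minimal counterexample in place of their induction.

\begin{prop}
If $\cI$ is based on a pre-Hilbert space $H$ with an orthonormal Hamel basis $S$, then $\cI$ has an embedding over $H$.
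\end{prop}

\begin{proof}
Fix $n\ge1$ and well-order $S^n$. For $w=(s_n,\ldots,s_1)$, put $v_w:=a^*(s_n)\ldots a^*(s_1)\Om$, and let $f_w\in\ol{H_n}$ be the component of $v_w$ orthogonal to all $v_u$ with $u<w$. The $f_w$ are pairwise orthogonal. If $0\ne y\in\ol{H_n}$, then, the $v_w$ being total, there is a least $w$ with $\AB{y,v_w}\ne0$. For this $w$ we have $\AB{y,f_w}=\AB{y,v_w}\ne0$. So the nonzero $f_w$ form an orthogonal basis of $\ol{H_n}$, and $f_w/\|f_w\|\mapsto s_n\otimes\ldots\otimes s_1$ extends to an isometry $\ol{H_n}\to\ol{H^{\otimes n}}$.
\end{proof}

\end{document}
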